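\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{repA}{Corollary \ref{cor:removal}}
\newtheorem*{repB}{Corollary \ref{cor:failure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Sum}{\mathrm{Sum}}

\begin{document}

\title{Induced Arithmetic Removal in the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Tidor, and Zhao conjectured that their induced arithmetic removal lemma extends from vector spaces over finite fields to all abelian groups, and noted that even the case of the integers was open. We prove induced removal in $\{1,\ldots,N\}$ for every family of translation-invariant linear patterns, with no bound on the size or the complexity of the family. We then show that the general conjecture is false: there is a finite family of homogeneous, partition regular patterns of complexity $1$ for which removal fails in $\{1,\ldots,N\}$, and another for which it fails in all large cyclic groups. Disregarding trivial solutions does not help.

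Both proofs take place in an ultraproduct. For the first, we adapt Towsner's method of recoloring according to randomly chosen representatives of positive density.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a coloring of $[N]=\{1,\ldots,N\}$ has few solutions of a linear system in prescribed colors. Can we destroy all of them by recoloring a few points? We show that the answer is yes for translation-invariant systems, and no in general.

A \emph{pattern} $H$ is a homogeneous linear system together with a color for each unknown, and $t_H(\phi)$ is the normalized number of its copies in a coloring $\phi$. (Section \ref{sec:patterns} has the precise definitions.) Our two main results are the following.

\begin{repA}
Let $\Sigma$ be a finite alphabet, let $\mathcal H$ be a possibly infinite family of translation-invariant patterns, and let $\epsilon>0$. There are a finite $\mathcal H_\epsilon\subseteq\mathcal H$ and a $\delta>0$ so that, whenever $\phi:[N]\to\Sigma$ has $t_H(\phi)<\delta$ for all $H\in\mathcal H_\epsilon$, there is a $\phi':[N]\to\Sigma$ such that:
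\begin{itemize}
\item $\phi'$ differs from $\phi$ in at most $\epsilon N$ places, and
\item $\phi'$ contains no copy of any $H\in\mathcal H$.
\end{itemize}
\end{repA}

\begin{repB}
There are a finite alphabet $\Sigma$, a finite family $\mathcal H$ of partition regular patterns of complexity $1$, and an $\epsilon>0$ with the following property. For every $\delta>0$ there is an $\eta>0$ so that, for all large $N$, some $\phi:[N]\to\Sigma$ satisfies:
\begin{itemize}
\item $t_H(\phi)<\delta$ for all $H\in\mathcal H$, and
\item every $\phi'$ which differs from $\phi$ in at most $\epsilon N$ places has $t_H(\phi')\geq\eta$ for some $H\in\mathcal H$.
\end{itemize}
The same statement holds with $\Z/N\Z$ in place of $[N]$.
\end{repB}

Non-induced arithmetic removal is due to Green \cite{Green} for one equation, and to Kr\'al', Serra, and Vena \cite{KSV} and Shapira \cite{Shapira} for systems. The induced problem has been studied mainly in $\mathbb F_p^n$ with $p$ fixed. There it was solved for complexity $1$ and $p=2$ by Bhattacharyya, Grigorescu, and Shapira \cite{BGS}, for translation-invariant families of bounded complexity by Bhattacharyya, Fischer, Hatami, Hatami, and Lovett \cite{BFHHL}, for complexity $1$ by Fox, Tidor, and Zhao \cite{FTZ}, and in general by Tidor and Zhao \cite{TZ}. The last two results leave certain degenerate copies in place; Gladkova \cite{Gladkova} showed that this is unnecessary for partition regular patterns of complexity $1$.

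Fox, Tidor, and Zhao \cite[Section 1]{FTZ} posed the problem of extending their theorem to other groups, remarking that ``even $\Z$ is open''. They conjectured that it does extend to all abelian groups. They left the conjecture informal, because exceptions have to be made for patterns of infinite complexity (such as $x=2y$) and for trivial solutions. Corollary \ref{cor:failure} falls under neither exception. Its patterns have complexity $1$, and since $\eta$ does not depend on $N$, it makes no difference if we declare any vanishing proportion of the solutions to be trivial. So the theorem of \cite{BFHHL} has an analog in $[N]$, even with unbounded complexity, while the analogs of the theorems of \cite{FTZ,TZ,Gladkova} are false.

The plan for Corollary \ref{cor:removal} comes from Towsner's proof of ordered hypergraph removal \cite{Towsner}, which builds on \cite{AFKS,ES}; see also \cite{AT}. He passes to an ultraproduct and takes the density of each color with respect to a hierarchy of structured sets, with the intervals as an extra tier. He then picks a coherent random system of representatives for the cells of a finite partition, and allows a color on a cell only if it has positive density at the representative.

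Our structured sets come from nilsequences, residue classes, and intervals. (Higher order Fourier analysis in ultraproducts was developed by Szegedy \cite{Szegedy}, and Candela and Sisask \cite{CS} used nilsequences to transfer solution counts between cyclic groups.) The new difficulty is coherence. A finite partition of a nilmanifold does not respect linear equations, so we cannot choose one representative for each cell. We choose one for each \emph{point} of a finite interval, and require the representatives to form an arithmetic progression in the ultraproduct. The main step is to make this progression follow a prescribed nilsequence while a typical term remains well distributed. This also shows that every property of words which is closed under restriction to progressions is testable (Corollary \ref{cor:words}).

Without translation invariance the progression would have to be $h,2h,3h,\ldots$, and its $n$-th term would be atypical, because it is divisible by $n$. Section \ref{sec:failure} turns this difficulty into a counterexample. That section is elementary and does not depend on Section \ref{sec:removal}.

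\section{Preliminaries}

\subsection{Patterns and Words}\label{sec:patterns}

\begin{definition}
A \emph{pattern} over $\Sigma$ is a pair $H=(A,\vec c)$, where $A$ is an integer matrix with $k$ columns and $\vec c\in\Sigma^k$. A \emph{copy} of $H$ in $\phi:[N]\to\Sigma$ is a tuple $\vec x\in[N]^k$ with $A\vec x=0$ and $\phi(x_j)=c_j$ for all $j$. We write $t_H(\phi)$ for the number of copies divided by $N^{k-\operatorname{rank}A}$. The definitions for $\Z/N\Z$ are the same.

We say $H$ is \emph{translation-invariant} if $A(1,\ldots,1)=0$, and \emph{partition regular} if $A\vec x=0$ has a monochromatic solution in every finite coloring of the positive integers. It has \emph{complexity $1$} if $x_1^2,\ldots,x_k^2$ are linearly independent functions on the rational kernel of $A$.
\end{definition}

The last condition is the Gowers--Wolf criterion for a system to be controlled by ordinary Fourier analysis; see \cite{FTZ,GT}.

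We also call a coloring of $[L]$ a \emph{word} of length $L$. If $w$ is such a word and $\phi:[N]\to\Sigma$, then $t_w(\phi)$ is the proportion of $(x,h)\in[N]^2$ such that $x+(n-1)h\in[N]$ and $\phi(x+(n-1)h)=w(n)$ for all $n\in[L]$.

\subsection{Measure Spaces}

Fix a nonprincipal ultrafilter on the positive integers; ``for most $i$'' means for a set of $i$ in the ultrafilter. Given $N_i\to\infty$, let $N$ be the corresponding nonstandard integer and let $\Omega=[N]$ be the ultraproduct of the sets $[N_i]$. Ultraproducts of sets and functions are called \emph{internal}, and $\st$ denotes the standard part.

We write $\mu$ for the Loeb probability measure on each $\Omega^m$. These measures form a Keisler graded probability space, so Fubini's theorem holds; see \cite{ES,Towsner}. Internal injections preserve measure, and every bounded measurable function agrees almost everywhere with the standard part of an internal function. The preimage of a null set under a nonzero integer linear form is null. When $\phi$ is the ultraproduct of colorings $\phi_i$, we write $t_w(\phi)$ for the ultralimit of $t_w(\phi_i)$. Real-valued functions on $\Omega$ are taken to vanish outside $\Omega$.

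\subsection{Nilmanifolds}

We follow \cite{GT}. A \emph{filtered nilmanifold} consists of a connected, simply connected nilpotent Lie group $G$, a lattice $\Gamma$, and closed connected rational subgroups $G=G_0=G_1\supseteq\cdots\supseteq G_{s+1}=\{1\}$ with $[G_j,G_l]\subseteq G_{j+l}$. A \emph{polynomial sequence} is a map
\[g(n)=a_0a_1^na_2^{\binom n2}\cdots a_s^{\binom ns},\qquad a_j\in G_j.\]
The Taylor coefficient $a_j$ is determined by $g(0),\ldots,g(j)$. Under pointwise multiplication the polynomial sequences form a nilpotent Lie group $P$, in which the $\Gamma$-valued sequences form a lattice $\Lambda$.

A \emph{character of level $j$} is a continuous homomorphism $\xi:G_j\to\R$ which maps $\Gamma\cap G_j$ into $\Z$ and vanishes on $G_{j+1}$ and on each $[G_l,G_{j-l}]$. An internal polynomial sequence $g=(g_i)$ in a fixed filtered nilmanifold is \emph{irrational} if $g(0)=1$ and $N^j\|\xi(a_j)\|$ is unbounded for every $j\geq1$ and every nontrivial character $\xi$ of level $j$. Here $\|\cdot\|$ is the distance to the nearest integer. In the language of \cite{GT}, for each $A$, most $g_i$ are $(A,N_i)$-irrational.

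We use two deep results, stated here in ultraproduct form.

\begin{theorem}[Green--Tao--Ziegler \cite{GTZ}]\label{thm:inverse}
If $f$ is a bounded internal function on $\Omega$ and its Gowers norm $\|f\|_{U^{s+1}[N]}$ is not infinitesimal, then there are a filtered nilmanifold, an internal polynomial sequence $g$, and a continuous $\Phi$ with $\int\st f(x)\,\Phi(\st(g(x)\Gamma))\,d\mu\neq0$.
\end{theorem}

\begin{theorem}[Green--Tao {\cite[Theorem 1.11]{GT}}]\label{thm:GT}
Let $g$ be irrational and let $\Psi=(\psi_1,\ldots,\psi_k)$ be integer linear forms in $d$ variables whose image contains $(1,\ldots,1)$. Let $\Psi^{[j]}\subseteq\R^k$ be spanned by the vectors $(\psi_l(\vec z)^j)_{l\leq k}$, and let $G^\Psi\subseteq G^k$ be generated by the elements $(a^{v_1},\ldots,a^{v_k})$ with $j\geq1$, $a\in G_j$, and $\vec v\in\Psi^{[j]}$.

For uniformly random $\vec z\in\Omega^d$, the tuple $(\st(g(\psi_l(\vec z))\Gamma))_{l\leq k}$ is Haar distributed on $G^\Psi/(G^\Psi\cap\Gamma^k)$. For each standard $Q$, it is independent of $(\vec z\bmod Q,\st(\vec z/N))$.
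\end{theorem}

The independence comes from applying the cited theorem on boxes and on cosets of $Q\Z^d$. The hypothesis on $\Psi$ implies the flag property required in the corrected version of \cite{GT}.

\section{Removal for Translation-Invariant Patterns}\label{sec:removal}

In this section $\phi:\Omega\to\Sigma$ is the ultraproduct of colorings $\phi_i:[N_i]\to\Sigma$. We will show that most $\phi_i$ are close to words which have positive density in $\phi$.

\subsection{Factors and Densities}

\begin{definition}
A \emph{factor} is given by a filtered nilmanifold, an internal polynomial sequence $g=(g_i)$, and a standard integer $Q\geq1$. We put
\[\pi_i(n)=(g_i(n)\Gamma,\ n\bmod Q,\ n/N_i),\]
and for $x=(x_i)$ with $x/N$ bounded we let $\pi(x)$ be the ultralimit of $\pi_i(x_i)$. Thus $\pi$ maps $\Omega$ into the compact space $\Y=G/\Gamma\times\Z/Q\Z\times[0,1]$. We fix a metric on $\Y$ and write $\nu$ for the product of the uniform probability measures. The factor is \emph{irrational} if $g$ is.

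A \emph{nilsequence} is a function $\Phi\circ\pi$ on $\Omega$, where $\Phi:\Y\to\R^d$ is continuous.
\end{definition}

By taking products of factors, we see that a finite tuple of nilsequences is a nilsequence. In particular the real-valued nilsequences form an algebra, so they are dense in $L^2(\mathcal Z)$, where $\mathcal Z$ is the $\sigma$-algebra they generate. The next lemma is the limiting form of the factorization argument in \cite[Section 2]{GT}.

\begin{lemma}\label{lem:irrational}
Every nilsequence can be written using an irrational factor.
\end{lemma}
\begin{proof}
Choose a representation with $\sum_{j\geq1}\dim G_j$ minimal. Write $g(0)=a\gamma$ with $a$ bounded and $\gamma$ in the ultrapower of $\Gamma$. Replacing $g$ by $a^{-1}g\gamma^{-1}$ and translating $\Phi$ by $\st a$, we may assume $g(0)=1$.

Suppose $\xi$ is a nontrivial character of level $j$ and $\xi(a_j)=k+\theta/N^j$, with $k$ a nonstandard integer and $\theta$ bounded. Choose $v$ in the Lie algebra of $G_j$ and an integer $D\geq1$ so that $\xi(\exp v)=1$ and $\exp(Dv)\in\Gamma$. Define a polynomial sequence $g'$ by
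\[g(n)=\exp\Big(\theta N^{-j}\tbinom nj v\Big)\,g'(n)\,\exp\Big(k\tbinom nj v\Big).\]
The Taylor coefficients of $g'$ below level $j$ are those of $g$. Setting $n=j$ and using $[G,G_j]\subseteq\ker\xi$, we see that its $j$-th coefficient lies in $\ker\xi$. So $g'$ is a polynomial sequence for the filtration obtained by replacing $G_j$ with $\ker\xi$. Call its top group $G'$; this is $G$ unless $j=1$.

Choose $l(n)\in\{0,\ldots,D-1\}$ congruent to $k\binom nj$ modulo $D$. After replacing $Q$ by $QD\,j!$, it depends only on $n\bmod Q$. The elements $\exp(lv)$ are rational, so $\Gamma'=G'\cap\bigcap_{0\leq l<D}\exp(lv)\Gamma\exp(-lv)$ has finite index in $G'\cap\Gamma$. The function
\[\Phi'(z\Gamma',b,t)=\Phi\big(\exp(\st(\theta)t^jv/j!)\,z\exp(l(b)v)\Gamma,\ b,\ t\big)\]
is well defined and continuous, and together with $g'$ it represents the same nilsequence. This contradicts minimality.
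\end{proof}

For $c\in\Sigma$, let $f_c$ be the characteristic function of $\phi^{-1}(c)$. The \emph{density} of $c$ is $f_c^+=\E(f_c\mid\mathcal Z)$. We choose versions of these functions which are nonnegative and sum to $1$ everywhere. They suffice to count words of every length.

\begin{lemma}\label{lem:counting}
Let $w$ be a word of length $L$. If a positive measure set of $(x,h)\in\Omega^2$ satisfies $f^+_{w(n)}(x+nh)>0$ for all $n\in[L]$, then $t_w(\phi)>0$.
\end{lemma}
\begin{proof}
Each $f_c-f_c^+$ is orthogonal to all nilsequences. By Theorem \ref{thm:inverse}, a bounded internal function representing it has infinitesimal Gowers norms of all orders. The generalized von Neumann inequality \cite{Gowers,GT} bounds an average of bounded functions along $(L+1)$-term progressions by a constant times the $U^{L+1}[N]$ norm of any one of them. We may therefore replace the functions one at a time to get
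\[t_w(\phi)\geq\int\prod_{n\in[L]}f_{w(n)}(x+nh)\,d\mu=\int\prod_{n\in[L]}f^+_{w(n)}(x+nh)\,d\mu>0.\qedhere\]
\end{proof}

\subsection{Progressions in a Factor}

Fix an irrational factor. We need to know what a random progression looks like in $\Y$. We also need to know that the image of the whole progression says no more about one of its terms $x$ than $\pi(x)$ does.

Let $P_0=\{p\in P\mid p(0)=1\}$ and $\Lambda_0=\Lambda\cap P_0$, so that $P=G\ltimes P_0$ and $\Lambda=\Gamma\ltimes\Lambda_0$. Choose $a$ and $p$ from fundamental domains of $G/\Gamma$ and $P_0/\Lambda_0$, choose $b,b'\in\Z/Q\Z$, and choose $t,t'\in[0,1]$, all uniformly and independently. Then $ap\Lambda$ is Haar distributed in $P/\Lambda$. Define
\[Y_m=(ap(m)\Gamma,\ b+mb',\ t+mt'),\qquad m\in\Z.\]

\begin{lemma}\label{lem:progressions}
Let $J\subseteq\Z$ be finite.
\begin{enumerate}
\item For uniform $(x,h)\in\Omega^2$, the tuple $(\pi(x+mh))_{m\in J}$ has the same law as $(Y_m)_{m\in J}$. In particular, $\pi(x)$ has law $\nu$.
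\item For every Borel $W\geq0$, the function
\[D(x)=\int W\big((\pi(x+mh))_{m\in J}\big)\,d\mu(h)\]
agrees almost everywhere with a Borel function of $\pi(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $0\in J$. Apply Theorem \ref{thm:GT} to the forms $x+mh$ and $x+mh'$, for $m\in J$. Expanding the powers shows that $\Psi^{[j]}$ consists of the values on $J$ of the pairs of polynomials of degree at most $j$ with equal constant terms. By Taylor expansion, $G^\Psi$ consists of the values on $J$ of the pairs $(ap,ap')$ with $a\in G$ and $p,p'\in P_0$. Its Haar measure is thus the image of Haar measure on the quotient of $G\ltimes(P_0\times P_0)$ by $\Gamma\ltimes(\Lambda_0\times\Lambda_0)$.

It follows that $(\pi(x+mh))_m$ and $(\pi(x+mh'))_m$ are jointly distributed as two copies of $(Y_m)_m$ which share $a,b,t$ and have independent $p,b',t'$. This gives (1).

For (2), monotone convergence lets us assume $W$ is bounded. Let $\overline W(a\Gamma,b,t)$ be the average of $W((Y_m)_m)$ over $p,b',t'$. By the joint law just found,
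\[\int D^2\,d\mu=\int D\cdot(\overline W\circ\pi)\,d\mu=\int(\overline W\circ\pi)^2\,d\mu=\int\overline W^2\,d\nu.\]
Hence $\|D-\overline W\circ\pi\|_{L^2}=0$.
\end{proof}

\subsection{Choosing Representatives}

Each $g_i$ is an ordinary element of $P$, so the finite sequence $\pi_i(0),\ldots,\pi_i(N_i)$ has the shape of a progression in $\Y$. We perturb it twice. A very small perturbation, depending on $i$, makes its law absolutely continuous. A translation whose size does not depend on $i$ then spreads out a typical term.

\begin{lemma}\label{lem:representatives}
Let $\eta>0$. For most $i$, writing $L=N_i$, there is a random tuple $(Z_0,\ldots,Z_L)\in\Y^{L+1}$ such that:
\begin{enumerate}
\item its law is absolutely continuous with respect to that of $(Y_0,\ldots,Y_L)$,
\item the real coordinate of every $Z_n$ lies in $(0,1)$,
\item $Z_n$ is within $\eta$ of $\pi_i(n)$ for every $n\in[L]$, and
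\item $\frac1L\sum_{n\in[L]}\E\,u(Z_n)\leq3\int u\,d\nu$ for every Borel $u\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small $\theta<1/3$. Let $\tau$ be a random real with a continuous density supported in $(0,\theta)$. Independently, let $\sigma\in G$ be random with a continuous density supported near the identity. Put
\[S(z,b,t)=(\sigma z,\ b,\ \tau+(1-\theta)t).\]
We choose $\theta$ and the support of $\sigma$ so small that $S$ moves every point of $\Y$ by less than $\eta/2$.

The random point $S(y)$ has a density $K(y,\cdot)$ with respect to $\nu$, and $K$ is continuous on $\Y^2$. Since translation by $\sigma$ preserves Haar measure, $\int K(y,y')\,d\nu(y)\leq1/(1-\theta)<3/2$ for every $y'$. The functions $K(\cdot,y')$ are equicontinuous, and by Lemma \ref{lem:progressions}(1) the empirical measures of $\pi_i$ converge weakly to $\nu$ along the ultrafilter. So for most $i$,
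\begin{equation}\label{eq:kernel}
\frac1L\sum_{n\in[L]}K(\pi_i(n),y')\leq2\qquad\text{for all }y'\in\Y.
\end{equation}

Fix such an $i$. Choose $p\in P$ and $\zeta\in(0,1)$ with absolutely continuous laws, independently of each other and of $S$, and set
\[y_n=\big(p(n)g_i(n)\Gamma,\ n\bmod Q,\ (1-\zeta)n/L\big),\qquad Z_n=S(y_n).\]
As $L$ is finite, we can confine $p$ so close to the identity and $\zeta$ so close to $0$ that, for each $n\in[L]$, the point $y_n$ is within $\eta/2$ of $\pi_i(n)$ and $K(y_n,\cdot)\leq K(\pi_i(n),\cdot)+1$. Then (2) and (3) hold, and (4) follows from \eqref{eq:kernel}.

For (1), the three coordinates of the tuple are independent. The first comes from $\sigma pg_i$, whose law on $P$ is absolutely continuous. The second corresponds to $(b,b')=(0,1)$, which has positive probability. The third corresponds to $(t,t')=(\tau,(1-\theta)(1-\zeta)/L)$, whose law on $[0,1]^2$ is absolutely continuous.
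\end{proof}

\subsection{Removal}

The constant $3$ in the last lemma does not depend on the factor. This is what allows us to approximate the densities first and choose representatives afterwards.

\begin{theorem}\label{thm:embedding}
Let $\epsilon>0$. For most $i$ there is a word $w$ of length $N_i$ which differs from $\phi_i$ in at most $\epsilon N_i$ places and has $t_w(\phi)>0$.
\end{theorem}
\begin{proof}
\textbf{Approximating the densities}: Let $\lambda=\epsilon/(100|\Sigma|)$. By Lemma \ref{lem:irrational} and the density of nilsequences in $L^2(\mathcal Z)$, there are an irrational factor and continuous functions $\Phi_c$ such that
\[B=\{x\in\Omega\mid |f_c^+(x)-\Phi_c(\pi(x))|\geq\lambda\text{ for some }c\}\]
has measure at most $\epsilon/100$. Since $f_c^+$ is a conditional expectation,
\[\mu(\{x\mid f^+_{\phi(x)}(x)<4\lambda\})=\sum_c\int_{\{f_c^+<4\lambda\}}f_c^+\,d\mu\leq\frac{4\epsilon}{100}.\]
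Thus $\Phi_{\phi(x)}(\pi(x))\leq3\lambda$ on a set of measure at most $\epsilon/20$. For most $i$, therefore,
\[E_i=\{n\in[N_i]\mid\Phi_{\phi_i(n)}(\pi_i(n))<3\lambda\}\]
has at most $\epsilon N_i/10$ elements. Choose $\eta$ so that each $\Phi_c$ varies by less than $\lambda$ between points within $\eta$ of each other. Fix an $i$ for which this bound on $E_i$ and Lemma \ref{lem:representatives} both hold, and let $L=N_i$.

\textbf{Lifting the representatives to $\Omega$}: Let $W$ be the density of the law of $(Z_0,\ldots,Z_L)$ with respect to that of $(Y_0,\ldots,Y_L)$. We take $W$ to vanish on tuples violating (2) or (3) of Lemma \ref{lem:representatives}. By Lemma \ref{lem:progressions}(1),
\[d\widetilde\mu=W\big((\pi(x+mh))_{m=0}^L\big)\,d\mu(x,h)\]
is a probability measure on $\Omega^2$, under which $\pi(x+nh)$ has the law of $Z_n$.

For $n\in[L]$ and bounded measurable $f$, the substitution $y=x+nh$ gives
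\[\int f(x+nh)\,d\widetilde\mu=\int f(y)\int W\big((\pi(y+(m-n)h))_{m=0}^L\big)\,d\mu(h)\,d\mu(y).\]
No boundary terms arise, since $W$ vanishes unless both $x$ and $y$ lie in $\Omega$. By Lemma \ref{lem:progressions}(2), the inner integral is a function of $\pi(y)$. So the left side does not change if we replace $f$ by $\E(f\mid\pi)$. Writing $\E(\chi_B\mid\pi)=u\circ\pi$, we get
\[\frac1L\sum_{n\in[L]}\int\chi_B(x+nh)\,d\widetilde\mu=\frac1L\sum_{n\in[L]}\E\,u(Z_n)\leq3\mu(B)\leq\frac{3\epsilon}{100}.\]
By Markov's inequality, there is a set $C\subseteq\Omega^2$ with $\mu(C)>0$ on which the weight $W$ is positive and $x+nh\in B$ for at most $\epsilon L/10$ values of $n\in[L]$.

\textbf{Recoloring}: Order $\Sigma$. Given $(x,h)\in C$, let $w(n)=\phi_i(n)$ if $f^+_{\phi_i(n)}(x+nh)>0$. Otherwise let $w(n)$ be the first $c$ with $f_c^+(x+nh)>0$. If $n\notin E_i$ and $x+nh\notin B$, then
\[f^+_{\phi_i(n)}(x+nh)>\Phi_{\phi_i(n)}(\pi_i(n))-2\lambda>0.\]
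So $w$ differs from $\phi_i$ in at most $\epsilon L/5$ places. There are finitely many words of length $L$, so one of them arises from a subset of $C$ of positive measure. Lemma \ref{lem:counting} applies to that word.
\end{proof}

Say that $\phi:[N]\to\Sigma$ is \emph{$\epsilon$-far} from a set of words $\mathcal P$ if it differs in more than $\epsilon N$ places from every member of $\mathcal P$ of length $N$.

\begin{cor}\label{cor:words}
For every set $\mathcal P$ of words over $\Sigma$ and every $\epsilon>0$, there is a $k$ so that, whenever $\phi$ is $\epsilon$-far from $\mathcal P$, some $w\notin\mathcal P$ of length at most $k$ has $t_w(\phi)\geq1/k$.
\end{cor}
\begin{proof}
Otherwise, let $\phi_i:[N_i]\to\Sigma$ be a counterexample for $k=i$. Since $\phi_i\notin\mathcal P$ and $t_{\phi_i}(\phi_i)\geq N_i^{-2}$, we have $N_i>\sqrt i$. The ultraproduct $\phi$ has $t_w(\phi)=0$ for every $w\notin\mathcal P$. So the word given by Theorem \ref{thm:embedding} belongs to $\mathcal P$, contradicting the choice of $\phi_i$.
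\end{proof}

If $\mathcal P$ is closed under restriction to arithmetic progressions, this gives a test for $\mathcal P$ with one-sided error and a bounded number of queries: sample short progressions, and reject if one spells a word outside $\mathcal P$.

\begin{cor}[Induced removal]\label{cor:removal}
Let $\mathcal H$ be a family of translation-invariant patterns over a finite alphabet $\Sigma$ and let $\epsilon>0$. There are a finite $\mathcal H_\epsilon\subseteq\mathcal H$ and a $\delta>0$ so that any $\phi:[N]\to\Sigma$ with $t_H(\phi)<\delta$ for all $H\in\mathcal H_\epsilon$ can be changed in at most $\epsilon N$ places to contain no copy of any $H\in\mathcal H$.
\end{cor}
\begin{proof}
Let $\mathcal P$ consist of the words with no copy of any $H\in\mathcal H$, and take $k$ from Corollary \ref{cor:words}. For each $w\notin\mathcal P$ of length at most $k$, put one pattern of $\mathcal H$ occurring in $w$ into $\mathcal H_\epsilon$.

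Suppose $\phi$ is $\epsilon$-far from $\mathcal P$, so $t_w(\phi)\geq1/k$ for one of these words. Let $\vec n$ be a copy in $w$ of $H=(A,\vec c)\in\mathcal H_\epsilon$. There is an $h$ such that the set $E$ of $x$ for which $x,x+h,\ldots$ spells $w$ has $|E|\geq N/k$. Whenever $\vec x$ has entries in $E$ and $A\vec x=0$, the tuple $(x_j+(n_j-1)h)_j$ is a copy of $H$ in $\phi$.

It remains to find $\gg N^d$ such $\vec x$, where $d=\dim\ker A$ and the implied constants depend only on $A$ and $k$. Take a basis $\vec1,\vec v_2,\ldots,\vec v_d$ of $\ker A$ with integer entries in $[-C,C]$. By Szemer\'edi's theorem in Varnavides's form \cite{Szemeredi,Varnavides}, there are $\gg N$ integers $h_2$ (we allow $0$) for which $\{x\mid x+mh_2\in E\text{ whenever }|m|\leq C\}$ has size $\gg N$. Apply the same fact to each of these sets, and continue. This gives $\gg N^d$ choices of $(x,h_2,\ldots,h_d)$ for which $x\vec1+\sum_jh_j\vec v_j$ has entries in $E$.
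\end{proof}

\section{Failure of Removal for General Patterns}\label{sec:failure}

\subsection{The Obstruction}

Let $\T=\R/\Z$, and give $\T^2$ the maximum norm $\|\cdot\|$. Fix a standard integer $r\geq1$, and for $q\geq1$ put
\[\alpha=\Big(\frac rN,\,0\Big),\qquad\beta_q=\Big(\frac r{qN},\,\frac1q\Big),\]
so that $q\beta_q=\alpha$ in $\T^2$. Consider the sets $S_q=\{n\mid\|\beta_qn\|\leq q^{-3/5}\}$.

When $q\leq r$, the two coordinates impose independent conditions on $n\in\Omega$, of measure at most $4q^{-3/5}$ and $3q^{-3/5}$. Hence $\mu(S_q\cap\Omega)\leq12q^{-6/5}$. Put $\epsilon_0=10^{-6}$ and fix $q_0$ with $\sum_{q\geq q_0}12q^{-6/5}\leq\epsilon_0$. For every $r$ we then have
\begin{equation}\label{eq:small}
\mu\Big(\Omega\cap\bigcup_{q_0\leq q\leq r}S_q\Big)\leq\epsilon_0.
\end{equation}
On the other hand, when $q$ is much larger than $r$, the set $S_q$ contains all multiples of $q$ in $\Omega$. Almost every element of $\Omega$ has such a divisor.

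We will design finitely many patterns which force a coloring to divide $\alpha$ by every $q$ and mark the resulting set. The work for $q$ takes place on a set whose measure is exponentially small in $q$. A coloring which leaves out the marks for $q>r$ will have few forbidden copies, but repairing it will require marking a fixed proportion of $\Omega$.

\subsection{Rules}

Let $\kappa=10^{-4}$. Throughout, $p,p',p''$ denote distinct primes from $\{5,7,11,13,17,19\}$. For $x\neq0$, let $v_p(x)$ be the $p$-adic valuation and let $d_p(x)\in\mathbb F_p^\times$ be the residue of $x/p^{v_p(x)}$. The two \emph{addresses} of $x$ are
\[a_1(x)=(v_5(x),v_7(x),v_{11}(x)),\qquad a_2(x)=(v_{13}(x),v_{17}(x),v_{19}(x)).\]
Storing counters in the exponents of primes is a device of Minsky \cite{Minsky}.

A letter of $\Sigma$ records the truth values of predicates $U_{p,a}$, $D_{p,a}$ (for $a\in\mathbb F_p^\times$), $\Sum_{p,p',p''}$, $X_1$, $X_2$, $S$, together with three elements $f,g_1,g_2$ of the grid $(\kappa\Z/\Z)^2$.

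\begin{definition}
The \emph{intended coloring} $\phi$ of the integers, which depends on $N$ and $r$, is as follows, where $k\in\{1,2\}$.
\begin{itemize}
\item $U_{p,a}(x)$ means $x\equiv a\pmod p$, and $D_{p,a}(x)$ means $d_p(x)=a$.
\item $\Sum_{p,p',p''}(x)$ means $v_p(x)+v_{p'}(x)=v_{p''}(x)$.
\item $f(x)$ is a grid point nearest to $\alpha x$.
\item If $a_k(x)=(q,i,s)$ with $q\geq1$, then $g_k(x)$ is a grid point nearest to $i\beta_qx$. Otherwise $g_k(x)=0$.
\item $X_k(x)$ means that $a_k(x)=(q,2^j,3^j)$ and $\|\beta_qx\|\leq2^{-j}/10$ for some $q\geq1$ and $j\geq0$.
\item $S(x)$ means $x\in\bigcup_{q_0\leq q\leq r}S_q$.
\end{itemize}
Predicates defined through $v_p$ or $d_p$ are false at $0$.
\end{definition}

A \emph{rule} is a finite list of integer linear forms in $m$ variables, including the variables themselves, with an implication concerning the colors of the forms. Its violations are the copies of finitely many patterns, whose equations express the forms in terms of the variables and have an $m$-dimensional solution space. We will give finitely many rules (R1)--(R10), none of which depends on $N$ or $r$.

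A \emph{repair} is an internal coloring $\phi'$ of $\Omega$ such that $\mu(\{x\mid\phi'(x)\neq\phi(x)\})\leq\epsilon_0$ and the violations of each rule form a null set. We aim to show that there is none.

We always apply rules to a repair through Fubini's theorem. Suppose that, for almost every value of a form $x$ in a set $E$, a positive proportion of the assignments giving that value place all the forms in $\Omega$ and satisfy the hypothesis of the rule. Then for almost every value in $E$, some of those assignments satisfy the conclusion. The same holds with a pair of variables in place of $x$. A null set of values of any one form can be ignored.

\subsection{Addresses}

Our first task is to let a rule refer to valuations, although there are only finitely many colors. We call $U_{p,a}$, $D_{p,a}$, and $\Sum_{p,p',p''}$ the \emph{address predicates}.

\begin{definition}
Let $\Theta$ be a statement about valuations of some forms. A \emph{test} $[\Theta]$ is a condition built from address predicates by conjunction and disjunction, possibly using new variables and new forms, such that in the intended coloring:
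\begin{itemize}
\item $[\Theta]$ implies that the forms in $\Theta$ are nonzero and $\Theta$ holds, and
\item for almost every assignment with forms in $\Omega$ which satisfies $\Theta$, a positive measure set of values of the new variables places the new forms in $\Omega$ and satisfies $[\Theta]$.
\end{itemize}
Each occurrence of a test has its own new variables.
\end{definition}

We take $[v_p(x)=0]$ to be $\bigvee_aU_{p,a}(x)$. For distinct forms $x,y$ and $e\in\{0,1\}$, the \emph{comparison} $[v_p(x)=v_p(y)+e]$ has a new variable $w$ and is
\[\bigvee_{\substack{a,b,c\in\mathbb F_p^\times\\ c\notin\{a,b\}}}D_{p,a}(x)\wedge D_{p,b}(y)\wedge D_{p,c}(w)\wedge D_{p,a-c}(x-p^ew)\wedge D_{p,b-c}(y-w).\]
To see that this is a test, note that if $v_p(y)\neq v_p(w)$, then $d_p(y-w)$ is $b$ or $-c$, and so is not $b-c$. The condition therefore implies $v_p(y)=v_p(w)$, and similarly $v_p(x)=v_p(w)+e$. Conversely, if $v_p(x)=v_p(y)+e$, we can use any $w<\min(x,y)/p$ with $v_p(w)=v_p(y)$ and $d_p(w)\notin\{d_p(x),d_p(y)\}$. Since $p\geq5$, these $w$ almost always have positive measure.

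The test $[v_p(x)+v_{p'}(y)=v_{p''}(z)]$ has a new variable $u$ and is
\[\Sum_{p,p',p''}(u)\wedge[v_p(u)=v_p(x)]\wedge[v_{p'}(u)=v_{p'}(y)]\wedge[v_{p''}(u)=v_{p''}(z)].\]
Suitable $u$ have positive measure by the Chinese remainder theorem.

We can now use valuations of further new variables to hold intermediate values. Adding $0$ copies a value from one prime to another, repeated comparisons produce constants, and an inequality is an equation with a slack variable. So \emph{every finite system of integer linear equations and inequalities in valuations has a test}.

The first rules, for all choices of the primes and of $a\neq b$, are:
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item $U_{p,a}(y)\wedge U_{p,a}(z)\Rightarrow U_{p,a}(2y-z)\wedge D_{p,a}(2y-z)$.
\item $D_{p,a}(y)\wedge D_{p,b}(z)\wedge[v_p(y)=v_p(z)]\Rightarrow D_{p,a-b}(p(y-z))$.
\item $[v_p(x)=0]\wedge[v_{p'}(x)=0]\wedge[v_{p''}(x)=0]\Rightarrow\Sum_{p,p',p''}(x)$.
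\item For $e\in\{0,1\}$: if $\Sum_{p,p',p''}(y)$, $[v_p(x)=v_p(y)+e]$, $[v_{p'}(x)=v_{p'}(y)+1-e]$, and $[v_{p''}(x)=v_{p''}(y)+1]$, then $\Sum_{p,p',p''}(x)$.
\end{enumerate}
The intended coloring never violates these.

\begin{lemma}\label{lem:addresses}
In a repair, each address predicate holds at almost every point where it holds in $\phi$. Consequently, the second property of a test also holds in a repair.
\end{lemma}
\begin{proof}
Let $x\equiv a\pmod p$. The $y\equiv a$ with $z=2y-x\in\Omega$ have measure $1/(2p)>2\epsilon_0$. So for a positive measure set of them, neither $y$ nor $z$ has been recolored. By (R1), $U_{p,a}(x)$ and $D_{p,a}(x)$ hold for almost all such $x$.

Suppose the claim holds for the predicates $D_{p,\cdot}$ at valuation $l$, and let $v_p(x)=l+1$. Take $z\leq N/2$ with $v_p(z)=l$ and $d_p(z)\neq-d_p(x)$, put $y=z+x/p$, and take $w$ passing the comparison in $\phi$. These choices have positive measure, and every number in the hypothesis of (R2) has valuation $l$. So (R2) gives the claim at valuation $l+1$.

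The claim for $\Sum_{p,p',p''}$ now follows by induction on $v_{p''}(x)$, using (R3) and (R4). The last statement holds because tests contain no negations.
\end{proof}

From now on, any condition on addresses in the hypothesis of a rule stands for the corresponding test. The letters $q,i,j,s$ in a rule are only names for valuations, so each rule covers all their values at once.

\subsection{Characters}

The character $n\mapsto i\beta_qn$ is stored on two sparse sets, but we can evaluate it almost anywhere by taking a difference. Say that $y$ \emph{reads $(q,i)$ at $n$} if $q\geq1$ and both $a_1(y+n)$ and $a_2(y)$ begin with $(q,i)$. Put
\[\Delta(n,y)=g_1(y+n)-g_2(y).\]
In the intended coloring we then have $\|\Delta(n,y)-i\beta_qn\|\leq2\kappa$. So that coloring never violates the following rules, in which $n,n',y,y_1,y_2,y_3$ are variables.
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em,start=5]
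\item If $y_1,y_2,y_3$ read $(q,i)$ at $n$, $n'$, $n+n'$ respectively, then
\[\|\Delta(n,y_1)+\Delta(n',y_2)-\Delta(n+n',y_3)\|\leq6\kappa.\]
\item If $y_1,y_2,y_3$ read $(q,i)$, $(q,j)$, $(q,i+j)$ respectively at $n$, then
\[\|\Delta(n,y_1)+\Delta(n,y_2)-\Delta(n,y_3)\|\leq6\kappa.\]
\item If $y$ reads $(q,q)$ at $n$, then $\|\Delta(n,y)-f(n)\|\leq6\kappa$.
\end{enumerate}

A repair need not use our $\beta_q$, but these rules make it use something close to a $q$-th part of $\alpha$. To show this we need two simple facts. The first is a version of the familiar Fourier analysis of the linearity test. Let $M=\lfloor N/1000\rfloor$ and $\mathrm e(t)=\exp(2\pi\sqrt{-1}\,t)$. Frequencies below lie in the ultrapower of $\T$.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}
\item Let $F:\Omega\to\kappa\Z/\Z$ be internal, with $\|F(n)+F(n')-F(n+n')\|\leq6\kappa$ for almost all $(n,n')$ with $n+n'\leq N$. Then there is a $\gamma$ with $\|F(n)-\gamma n\|\leq1/100$ for almost all $n\leq M$.
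\item If $\|\gamma n\|\leq1/10$ for at least $9M/10$ values of $n\in[M]$, then $\|\gamma\|\leq1/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum of $\mathrm e(F(n)+F(n')-F(n+n'))$ over $n+n'\leq N$ has real part at least $N^2/4$. By Parseval's identity, its modulus is at most $N\max_\gamma|\sum_n\mathrm e(F(n)-\gamma n)|$. So for some $\gamma$, the function $u(n)=\mathrm e(F(n)-\gamma n)$ has sum $T$ with $|T|\geq N/4$. For almost every $n\leq M$,
\[|u(n)T-T|\leq\sum_{n'\leq N-n}|u(n)u(n')-u(n+n')|+2n\leq(12\pi\kappa+0.002+o(1))N.\]
Therefore $\|F(n)-\gamma n\|\leq|u(n)-1|/4\leq12\pi\kappa+0.002+o(1)<1/100$.

(2) The sum $\sum_{n\leq M}\mathrm e(\gamma n)$ has real part at least $(0.9\cos(\pi/5)-0.1)M\geq M/2$, and modulus at most $1/(2\|\gamma\|)$.
\end{proof}

Let $J_q=\{n\in\Omega\mid n\leq M/100\text{ and }q\text{ divides }n\}$.

\begin{lemma}\label{lem:characters}
Let $q,i$ be standard with $1\leq i\leq q/(r+1)$. In a repair, for almost every $n\in J_q$, a positive measure set of $y\leq N-n$ read $(q,i)$ at $n$ and have $\|\Delta(n,y)\|\leq1/20$.
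\end{lemma}
\begin{proof}
Let $j\in[q]$. The two addresses use different primes, so for almost every $n\in\Omega$ the $y\leq N-n$ which read $(q,j)$ at $n$ have positive measure. Let $F_j(n)$ be the most frequent value of $\Delta(n,y)$ among them, breaking ties by a fixed order. This function is internal, and almost every value $F_j(n)$ is attained by a positive measure set of $y$. It suffices to show that $\|F_i(n)\|\leq1/20$ almost everywhere on $J_q$. We treat one coordinate of $\T^2$ at a time, keeping the same notation.

By (R5) and Lemma \ref{lem:addresses}, each $F_j$ satisfies the hypothesis of Lemma \ref{lem:linear}(1). Let $\gamma_j$ be the resulting frequency. By (R6), when $j+l\leq q$ we have $\|(\gamma_j+\gamma_l-\gamma_{j+l})n\|\leq3/100+6\kappa$ for almost all $n\leq M$. By (R7), $\|(\gamma_q-\alpha)n\|\leq1/100+7\kappa$ for almost all $n\leq M$ which have not been recolored. Lemma \ref{lem:linear}(2) applies to both, giving
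\[\|\gamma_j+\gamma_l-\gamma_{j+l}\|\leq\frac1M,\qquad\|\gamma_q\|\leq\frac{r+1}M.\]

Since $q$ and $r$ are standard, $\gamma_j-j\gamma_1$ and $q\gamma_1$ are infinitesimal in $\T$. So there is an integer $a$ with $\gamma_j=ja/q+\theta_j$ for infinitesimal reals $\theta_j$. These satisfy $|\theta_j+\theta_l-\theta_{j+l}|\leq1/M$ and $|\theta_q|\leq(r+1)/M$.

We must check that the errors do not grow with $q$. Let $\rho_j=\theta_j-j\theta_q/q$ and $\rho=\max_j|\rho_j|$. Then $\rho_q=0$ and $|\rho_j+\rho_l-\rho_{j+l}|\leq1/M$. For $j\leq q/2$, taking $l=j$ gives $|\rho_j|\leq(\rho+1/M)/2$. For $q/2<j<q$, taking $l=q-j$ gives $|\rho_j|\leq(\rho+1/M)/2+1/M$. Hence $\rho\leq3/M$, and so $|\theta_i|\leq4/M$.

For $n\in J_q$ we have $\gamma_in=\theta_in$ in $\T$. Therefore $\|F_i(n)\|\leq1/100+4/100$ almost everywhere on $J_q$.
\end{proof}

\subsection{Marking}

One reading determines $\beta_qn$ only to a fixed precision. To certify that it is very small, we check $\beta_qn,2\beta_qn,4\beta_qn,\ldots$ in turn, and record the survivors in $X_1$ and $X_2$. The third coordinate of the address tells us when to stop.

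Say that $y$ \emph{marks $n$ at $(q,i,s)$} if $a_1(y+n)=a_2(y)=(q,i,s)$ and both $X_1(y+n)$ and $X_2(y)$ hold. The last rules, for $k\in\{1,2\}$, are:
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em,start=8]
\item If $a_k(n)=(q,1,1)$, $y$ reads $(q,1)$ at $n$, and $\|\Delta(n,y)\|\leq1/20$, then $X_k(n)$.
\item If $a_k(n)=(q,2i,3s)$, $y$ marks $n$ at $(q,i,s)$, $y'$ reads $(q,2i)$ at $n$, and $\|\Delta(n,y')\|\leq1/20$, then $X_k(n)$.
\item If $y$ marks $n$ at $(q,i,s)$ and $s\geq q\geq q_0$, then $S(n)$.
\end{enumerate}

\begin{lemma}\label{lem:intended}
For every $N$ and $r$, the intended coloring has no violations of \textup{(R1)--(R9)}. In every violation of \textup{(R10)}, the variable $y$ is a nonzero multiple of $13^{r+1}$.
\end{lemma}
\begin{proof}
Only the last three rules remain. The hypothesis of (R8) gives $\|\beta_qn\|\leq1/20+2\kappa\leq1/10$, as required.

If $y$ marks $n$ at $(q,i,s)$, then $(i,s)=(2^j,3^j)$ for some $j$, and $\|\beta_qn\|\leq1/(5i)$. Since $2/5<1/2$, it follows that $\|2i\beta_qn\|=2i\|\beta_qn\|$. In (R9) the left side is at most $1/10$, so $\|\beta_qn\|\leq2^{-(j+1)}/10$ and $X_k(n)$ holds.

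In (R10) we have $3^j\geq q$, so $2^j\geq q^{3/5}$ and $n\in S_q$. Thus $S(n)$ holds unless $v_{13}(y)=q>r$.
\end{proof}

\begin{theorem}\label{thm:norepair}
For every standard $r$ and every unbounded $N$, there is no repair.
\end{theorem}
\begin{proof}
Suppose $\phi'$ is a repair. Let $q\geq\max(q_0,23)$ be a standard prime and let $l$ be least with $3^l\geq q$. Then $2^l\leq(3q)^{2/3}$, so if $q$ is large enough in terms of $r$, we have $2^l\leq q/(r+1)$. We show by induction on $j\leq l$ that:
\begin{enumerate}[label=(\alph*)]
\item $X_k(n)$ holds for almost every $n\in J_q$ with $a_k(n)=(q,2^j,3^j)$, for $k=1,2$, and
\item almost every $n\in J_q$ is marked at $(q,2^j,3^j)$ by a positive measure set of $y$.
\end{enumerate}
For $j=0$, (a) follows from (R8) and Lemma \ref{lem:characters}. For $j>0$, it follows from (R9), Lemma \ref{lem:characters}, and (b) for $j-1$.

To deduce (b) from (a), let $n\in J_q$ and consider the $y\leq M/100-n$ such that $q$ divides $y$ and $a_1(y+n)=a_2(y)=(q,2^j,3^j)$. These are congruence conditions at seven distinct primes. So for almost every $n$ the set of such $y$ has positive measure. Both $y$ and $y+n$ lie in $J_q$, and (a) gives (b).

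Taking $j=l$, rule (R10) shows that $S$ holds in $\phi'$ almost everywhere on $J_q$. This is true for all sufficiently large standard primes $q$. Since $\prod_q(1-1/q)=0$, these sets $J_q$ cover almost all of $[M/100]$, which has measure $10^{-5}$. By \eqref{eq:small}, $\phi'$ differs from $\phi$ on a set of measure at least $10^{-5}-\epsilon_0>\epsilon_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complexity}
The patterns given by \textup{(R1)--(R10)} have complexity $1$ and are partition regular.
\end{lemma}
\begin{proof}
The forms of each rule are obtained from one of the \emph{cores}
\[\{y,z,2y-z\},\quad\{y,z,p(y-z)\},\quad\{x\},\quad\{x,y\},\quad\{n,n',n+n'\}\]
by three kinds of steps:
\begin{enumerate}[label=(\roman*)]
\item adding a new variable alone,
\item adding a new variable $y$ and the form $y+x$, for a core form $x$, and
\item adding the new variable and two further forms of a comparison.
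\end{enumerate}

The squares of the forms in a core are linearly independent. Each step adds a variable $w$ and at most two forms $x_j+\lambda_jw$, with $\lambda_j\neq0$ and the $x_j$ distinct old forms. These $x_j$ are linearly independent, because their squares are. In a dependence among the squares after the step, the terms linear in $w$ show that each $(x_j+\lambda_jw)^2$ has coefficient $0$. Then $w^2$ has coefficient $0$, and so do the old squares. This proves complexity $1$.

By Deuber's theorem on $(m,p,c)$-sets \cite{Deuber}, a list of rational linear forms takes monochromatic positive integer values in every finite coloring, provided the variables can be ordered so that the first nonzero coefficient of each form is $1$. Write the first two cores as $\{z+d,z,z+2d\}$ and $\{z+d/p,z,d\}$, with $z$ before $d$. Then order the variables from steps (i) and (ii) first, those of the core next, and those from step (iii) last, in order of introduction.
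\end{proof}

\begin{cor}[Failure of induced removal]\label{cor:failure}
There are a finite alphabet $\Sigma$, a finite family $\mathcal H$ of partition regular patterns of complexity $1$, and an $\epsilon>0$ as follows. For every $\delta>0$ there is an $\eta>0$ so that, for all large $N$, some $\phi:[N]\to\Sigma$ has $\max_{H\in\mathcal H}t_H(\phi)<\delta$, while every $\phi'$ differing from $\phi$ in at most $\epsilon N$ places has $\max_{H\in\mathcal H}t_H(\phi')\geq\eta$. The same statement holds with $\Z/N\Z$ in place of $[N]$.
\end{cor}
\begin{proof}
\textbf{Intervals}: Let $\mathcal H$ be given by the rules and let $\epsilon=\epsilon_0$. Given $\delta$, choose $r$ with $13^{-r}<\delta$ and let $\phi$ be the intended coloring of $[N]$. By Lemma \ref{lem:intended}, each $t_H(\phi)<\delta$. If no $\eta$ worked, there would be $N_i\to\infty$ and colorings $\phi'_i$, within $\epsilon N_i$ of the intended ones, with every $t_H(\phi_i')<1/i$. Their ultraproduct would be a repair, contradicting Theorem \ref{thm:norepair}.

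\textbf{Cyclic groups}: Write $R$ for the modulus. Let $C$ bound the sum of the absolute values of the coefficients of each form in the rules, and put $N=\lfloor R/(20C)\rfloor$ and $\epsilon=\epsilon_0/(40C)$. Add two predicates $I_0,I_1$ to the alphabet. Add to the hypothesis of each rule that all its forms satisfy $I_1$, and add the rule
\[I_0(y)\wedge I_0(z)\Rightarrow I_1(y-z).\]
The patterns are still partition regular and of complexity $1$.

Color each residue by the intended color of a representative $x$ of least absolute value, with $I_0(x)$ meaning $|x|\leq2N$ and $I_1(x)$ meaning $|x|\leq4N$. The new rule is never violated. If the variables of an old rule satisfy $I_1$, then its forms have absolute value at most $4CN<R/2$, so a violation modulo $R$ is a violation in $\Z$. By Lemma \ref{lem:intended}, all the densities are again less than $\delta$.

If no $\eta$ worked, an ultraproduct would give a coloring with at most $\epsilon R\leq\epsilon_0N$ changes and with a null set of violations. For each $x\in\Omega=[N]$, both $z$ and $x+z$ still satisfy $I_0$ for a set of $z\in\Omega$ of measure at least $1-2\epsilon_0$. So $I_1$ holds almost everywhere on $\Omega$. Since $R/N$ is bounded, restricting to $\Omega$ and forgetting $I_0,I_1$ gives a repair, again a contradiction.
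\end{proof}

\section{Further Directions}

We have not decided whether induced removal holds for finite families of translation-invariant patterns in $\Z/p\Z$. The proof of Theorem \ref{thm:embedding} maps $[N_i]$ into $\Omega$ by an affine map, and there is no nonconstant affine map between cyclic groups of different prime orders. The rules of Section \ref{sec:failure}, for their part, depend on having a distinguished origin.

Our counterexample uses a very large alphabet and systems of many equations. It would be interesting to know whether removal can fail with two colors, or for colored solutions of the single equation $x+y=z$. Finally, one can ask whether Corollary \ref{cor:words} holds for colorings of $[N]^d$, with homothetic copies of grids in place of progressions. Nilsequences do not control such patterns, so a larger hierarchy of structured sets would be needed.

\end{document}
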